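\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\sA}{\mathscr{A}}
\newcommand{\sJ}{\mathscr{J}}
\newcommand{\V}{\mathbf{V}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\Curl}{\operatorname{Curl}_{\Lambda\sA}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\title{A short proof of global existence for the compressible Euler equations near Dyson's isothermal affine solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Rickard proved that small compactly supported perturbations of Dyson's expanding Gaussian gas cloud exist for all time. A short, self-contained proof of this theorem is given. In coordinates that expand with the cloud, the rescaled perturbation solves a symmetrizable hyperbolic system whose coefficients, apart from a nonnegative damping, are integrable in time. One standard energy inequality then yields global existence and confines the perturbation to a fixed ball. The top order Lagrangian bounds follow afterwards from one difference quotient of a three-term vorticity identity. The argument needs one derivative less than the original and removes a polynomial factor from the decay rate of the curl.
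\end{abstract}

\section{Introduction}

We study an ideal gas in $\R^3$ whose density $\rho$, velocity $\mathbf u$ and temperature $T$ obey
\begin{equation}\label{euler}
\begin{aligned}
\partial_t\rho+\dv(\rho\mathbf u)&=0,\\
\rho(\partial_t\mathbf u+\mathbf u\cdot\nabla\mathbf u)+\nabla p&=0,\\
\alpha(\partial_tT+\mathbf u\cdot\nabla T)+T\dv\mathbf u&=0.
\end{aligned}
\end{equation}
The pressure is $p=\rho T$, and the heat capacity $\alpha$ is any positive constant. Dyson \cite{Dy} found global solutions of \eqref{euler} with Gaussian density and spatially constant temperature, and Rickard \cite{Ri} proved their nonlinear stability. Our purpose is to give a simpler proof of Rickard's theorem, with all of its estimates. No result of \cite{Ri} is used. The only outside tools are the standard facts on Sobolev spaces and local existence stated in Appendix \ref{A:tools}.

\subsection{Existence Theories for Expanding Gases}

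Away from vacuum, local smooth solutions of \eqref{euler} come from the theory of symmetric hyperbolic systems \cite{Ka,Ma}. Makino-Ukai-Kawashima \cite{MUK} symmetrized the system up to vacuum by taking a power of the pressure as an unknown. Smooth solutions may break down \cite{Si85}, but expansion can prevent this. Serre \cite{Se} and Grassin \cite{Gr} obtained global solutions of small density near an expanding velocity field. Rozanova \cite{Ro} extended Serre's change of variables and energy method to backgrounds with a linear velocity field and a density that need not be small. Her Theorem 2.1 assumes that the background entropy has bounded gradient. This excludes Dyson's solutions, whose entropy is quadratic in space.

Affine motions go back to Ovsyannikov \cite{Ov} and Dyson \cite{Dy}. Sideris \cite{Si17} constructed affine motions with a physical vacuum boundary. Their stability was proved by Lagrangian energy and curl estimates by Had\v zi\'c-Jang \cite{HJ} and Shkoller-Sideris \cite{SS}, and with variable entropy by Rickard-Had\v zi\'c-Jang \cite{RHJ}. The proof in \cite{Ri}, which is the only one we know for Dyson's solutions, adapts that Lagrangian method. Ours is closer to \cite{Se,Ro}.

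\subsection{Isothermal Affine Motion}

Given $(A(0),A'(0),\overline T)\in \mathrm{GL}^+(3)\times\mathbb M^{3\times3}\times\R_+$, let $A(t)$ solve
\begin{equation}\label{ode}
A''=T_AA^{-\top},\qquad T_A:=\overline C(\det A)^{-1/\alpha},\qquad \overline C:=\overline T(\det A(0))^{1/\alpha}.
\end{equation}
Dyson's solution has temperature $T_A(t)$, and its velocity and density are
\[
\mathbf u_A=A'A^{-1}x,\qquad \rho_A=\frac{w(A^{-1}x)}{\det A},\qquad w(y):=e^{-|y|^2/2}.
\]
As in \cite{Ri}, $\mathscr S$ denotes the set of these motions for which $\det A(t)\sim1+t^3$ on $t\ge0$. We fix an element of $\mathscr S$. The few facts about $A$ that we need are proved in Appendix \ref{A:time}.

\section{Formulation and Main Global Existence Result}

\subsection{Lagrangian Coordinates}

Write the particle paths as $x=A(t)\eta(t,y)$ with $\eta=y+\theta$, and put
\[
\sA:=[D\eta]^{-1},\qquad \sJ:=\det D\eta,\qquad \Theta:=(1+\beta)\sJ^{-1/\alpha}.
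\]
The given function $\beta(y)$ perturbs the initial temperature. Along the paths, the density is $w/(\sJ\det A)$ and the temperature is $T_A\Theta$. Fix $\sigma$ and $\delta$ with
\[
0<\sigma<\min(3/\alpha,2),\qquad \delta:=3/\alpha-\sigma,
\]
and define
\[
\mu:=(\det A)^{1/3},\quad \tau:=\int_0^t\frac{dt'}{\mu(t')},\quad \Lambda:=\mu^2A^{-1}A^{-\top},\quad O:=A/\mu,\quad \Gamma^*:=O^{-1}O_\tau .
\]
With $\V:=\theta_\tau$, the initial value problem of \cite{Ri} is
\begin{align}
&\mu^\sigma\partial_{\tau\tau}\theta_i+\mu^{\sigma-1}\mu_\tau\partial_\tau\theta_i+2\mu^\sigma\Gamma^*_{ij}\partial_\tau\theta_j+\overline C\mu^{-\delta}\Lambda_{ij}\theta_j\notag\\
&\qquad+\frac{\overline C\mu^{-\delta}}{w}\Big(w\Lambda_{ij}(1+\beta)\big(\sA^k_j\sJ^{-1/\alpha}-\delta^k_j\big)\Big)_{,k}+\frac{\overline C\mu^{-\delta}}{w}\Lambda_{ik}(w\beta)_{,k}=0,\label{theta}\\
&(\theta,\V)|_{\tau=0}=(\theta_0,\V_0).\label{data}
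\end{align}

We shall work in the original time $t$, in which \eqref{theta} has a shorter form. Set
\[
n:=1+\alpha,\qquad \ell(y):=\frac1n\Big(\alpha\log(1+\beta)+\frac{|y|^2}2\Big),
\]
so that $\ell$ is the entropy up to normalization, and set
\[
G:=A^\top A,\qquad L:=A^\top A'-A'^\top A,\qquad W:=G\theta_t,\qquad Z:=W+L\theta .
\]
The matrix $L$ is constant by \eqref{ode}, so $Z_t=G\theta_{tt}+2A^\top A'\theta_t$.

The first three terms of \eqref{theta} add up to $\mu^{2+\sigma}(\theta_{tt}+2A^{-1}A'\theta_t)_i$. Since $\nabla w=-yw$, the other three add up to $\overline C\mu^{-\delta}\Lambda_{ij}\big(\eta_j+w^{-1}(w\Theta\sA^k_j)_{,k}\big)$. Now use the Piola identity $(\sJ\sA^k_j)_{,k}=0$ and the relation $\log(w\Theta/\sJ)=n(\log\Theta-\ell)$. After multiplication by $\mu^{-2-\sigma}G$, we find that \eqref{theta} is equivalent to
\begin{equation}\label{lag}
Z_t+T_A\big[\eta+n\sA^\top(\nabla\Theta-\Theta\nabla\ell)\big]=0 .
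\end{equation}

\subsection{Notation}

We write $\|\cdot\|_k$ for the norm of $H^k(\R^3)$ and $\|\cdot\|$ for $\|\cdot\|_0$. The closed ball of radius $R$ about the origin is $B_R$. Constants, including those implicit in $\lesssim$ and $\sim$, depend only on $\alpha$, $\sigma$, the affine motion and the integer $N$ below. Let
\[
\nabla_\eta F:=DF\,\sA,\qquad \dv_\eta F:=\tr\nabla_\eta F,\qquad \Curl F:=DF\,\sA\Lambda-(DF\,\sA\Lambda)^\top,
\]
and let $\mu_1:=\lim_{\tau\to\infty}\mu_\tau/\mu$ and $\mu_0:=\sigma\mu_1/2$. Throughout,
\[
s:=1+t,\qquad a:=\sigma/2\in(0,1),\qquad b:=\delta/2>0 .
\]
Thus $\mu\sim s$ and $T_A\sim s^{-2a-2b}$.

\subsection{High-order Quantities}

The norm of \cite{Ri} is
\begin{align*}
\mathcal S^N(\tau):=\sup_{0\le\tau'\le\tau}\Big\{&\sum_{|\nu|\le N}\big(\mu^\sigma\|\partial^\nu\V\|^2+\|\partial^\nu\theta\|^2\big)+\sum_{|\nu|\le N-1}\big(\|\nabla_\eta\partial^\nu\theta\|^2+\|\dv_\eta\partial^\nu\theta\|^2\big)\\
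&+\mu^{-\delta}\sum_{|\nu|=N}\big(\|\nabla_\eta\partial^\nu\theta\|^2+\|\dv_\eta\partial^\nu\theta\|^2\big)\Big\}.
\end{align*}
The curl is measured by
\[
\mathfrak b^N[\V](\tau):=\sum_{|\nu|\le N-1}\|\Curl\partial^\nu\V\|^2+\mu^{-\delta}\sum_{|\nu|=N}\|\Curl\partial^\nu\V\|^2
\]
and by its running supremum $\mathcal B^N[\V](\tau):=\sup_{0\le\tau'\le\tau}\mathfrak b^N[\V](\tau')$.

\subsection{Main Theorem}

\begin{theorem}\label{T:main}
Fix an integer $N\ge3$ and an affine motion in $\mathscr S$. There are $\varepsilon_0,\lambda_0,C,R>0$ with the following property. Let $\varepsilon\in(0,\varepsilon_0]$ and $\lambda\in(0,\lambda_0]$. Let $\theta_0,\beta\in H^{N+1}$ and $\V_0\in H^N$ be supported in $B_1$ and satisfy
\begin{equation}\label{small}
\mathcal S^N(0)+\mathcal B^N[\V](0)\le\varepsilon,\qquad\|\beta\|_{N+1}^2\le\lambda .
\end{equation}
Then \eqref{theta}--\eqref{data} has a global solution $\theta\in C^1([0,\infty);H^N)\cap C^2([0,\infty);H^{N-1})$. It is supported in $B_R$ at all times, and for $0\le\tau<\infty$,
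\begin{equation}\label{bounds}
\mathcal S^N(\tau)+\mathcal B^N[\V](\tau)\le C(\varepsilon+\lambda),\qquad \mathfrak b^N[\V](\tau)\le C(\varepsilon+\lambda)e^{-2\mu_0\tau}.
\end{equation}
\end{theorem}

\begin{remark}
The main theorem of \cite{Ri} assumes $N\ge4$ and has the weaker decay rate $(1+\tau^2)e^{-2\mu_0\tau}$. The decay is written there for $\mathcal B^N[\V]$. A running supremum cannot tend to zero unless it vanishes identically, so that statement has to be read as a bound on $\mathfrak b^N[\V]$. With this reading, Theorem \ref{T:main} contains it.
\end{remark}

There are two difficulties. The Gaussian produces coefficients that grow linearly in space, and $\mathcal S^N$ contains $N+1$ derivatives of $\theta$ but only $N$ of its velocity. In \cite{Ri} the Lagrangian energy is coupled to the curl. Energy and curl estimates are therefore carried out twice: in cones, to show that the support lies in $|y|\le1+K\tau$, and then at high order, with the resulting powers of $\tau$.

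We separate the two difficulties. Section \ref{S:energy} constructs the global solution in Eulerian variables, where no curl appears. The speed of propagation is integrable in time, so the growing coefficients can be cut off once and for all. Section \ref{S:flow} passes to the flow map. Section \ref{S:curl} recovers the last derivative by an estimate that is linear in the quantity to be bounded. Section \ref{S:proof} collects the results.

Several ingredients are borrowed. The unknowns of Section \ref{S:energy} are those of \cite{MUK}, taken relative to the background. Rescaling around an expanding flow to obtain integrable coefficients is the idea of \cite{Se,Ro}, and the damped system that results is of the Fuchsian kind studied in \cite{BOO}. From \cite{Ri} we take two ideas: using finite propagation against the Gaussian, and multiplying by a function of the entropy before taking the curl (see also \cite{RHJ}). Gaining a derivative of the flow map by integrating Cauchy's vorticity identity in time is familiar from free boundary problems \cite{CS,JM,HJ}.

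\section{Energy Estimate and Finite Propagation}\label{S:energy}

Use the coordinate $z=A^{-1}x$ and the unknowns $(v,\pi,h)$ given by
\[
\mathbf u=\mathbf u_A+Av,\qquad p=\rho_AT_A\,\pi^{2n},\qquad T=T_A\,e^h\pi^2 .
\]
With $D_t:=\partial_t+v\cdot\nabla$ and all derivatives taken in $(t,z)$, the system \eqref{euler} becomes
\begin{gather}
AD_tv+2A'v+T_AA^{-\top}\big[2ne^h\pi\nabla\pi-(e^h\pi^2-1)z\big]=0,\label{ev}\\
D_t\pi=\pi\Big(\frac{z\cdot v}{2n}-\frac{\dv v}{2\alpha}\Big),\qquad D_th=-\frac{z\cdot v}{n}.\label{eph}
\end{gather}
In Section \ref{S:flow} we check directly that these equations lead to \eqref{lag}.

Define $c(t)$, $M(t)$ and $E(t)$ by
\[
c:=s^aT_A^{1/2}\sim s^{-b},\qquad M:=sA^{-1},\qquad A'A^{-1}=s^{-1}I+s^{-1-a}E .
\]
By Lemma \ref{L:time}, $M$ and $E$ are bounded. Moreover
\[
\frac{c'}c=\frac as-\frac{\tr(A'A^{-1})}{2\alpha}=-\frac bs-s^{-1-a}\frac{\tr E}{2\alpha}.
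\]
We rescale the unknowns by setting
\[
U=(u,q,h),\qquad u:=s^aAv,\qquad q:=c(\pi-1).
\]
Then $v=s^{-1-a}Mu$ and $c\pi=c+q$, and \eqref{ev}--\eqref{eph} are equivalent to
\begin{align*}
D_tu+\frac{1-a}su&=s^{-1-a}\Big[-2ne^h(c+q)M^\top\nabla q+\big(e^h(c+q)^2-c^2\big)M^\top z-Eu\Big],\\
D_tq+\frac bsq&=s^{-1-a}\Big[-\frac{c+q}{2\alpha}\dv(Mu)+\frac{c+q}{2n}\,z\cdot Mu-\frac{\tr E}{2\alpha}q\Big],\\
D_th&=s^{-1-a}\Big[-\frac1n\,z\cdot Mu\Big].
\end{align*}
Since $D_t=\partial_t+s^{-1-a}Mu\cdot\nabla$, this system has the form
\begin{equation}\label{sys}
\partial_tU+s^{-1}\mathcal DU+s^{-1-a}P^j(t,U)\partial_jU=s^{-1-a}F(t,z,U),\qquad \mathcal D:=\diag\big((1-a)I_3,b,0\big).
\end{equation}
Here $F(t,z,0)=0$. The functions $P^j$ and $F$, with all their derivatives in $(z,U)$, are bounded on bounded sets of $(z,U)$, uniformly in $t\ge0$. The matrix
\[
\cH:=\diag\big(e^{-h}I_3,\,4\alpha n,\,1\big)
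\]
makes each $\cH P^j$ symmetric: the only off-diagonal blocks of $\cH P^j\xi_j$ are $2n(c+q)M^\top\xi$ and its transpose. Note that $\cH\mathcal D\ge0$, and that $\cH$ depends only on $h$, whose equation has no term of size $s^{-1}$.

\begin{proposition}\label{P:euler}
There is $R>1$ such that the following holds. If $U_0\in H^N$ is supported in $B_1$ and $\|U_0\|_N$ is small enough, then \eqref{sys} has a solution $U\in C([0,\infty);H^N)\cap C^1([0,\infty);H^{N-1})$ with $U(0)=U_0$, and
\[
\|U(t)\|_N\lesssim\|U_0\|_N,\qquad\operatorname{supp}U(t)\subset B_R\qquad(t\ge0).
\]
\end{proposition}

\begin{proof}
Choose $K>0$ such that $\cH P^j\xi_j\le K\cH$ whenever $t\ge0$, $|U|\le1$ and $|\xi|=1$. Put
\[
r(t):=1+\frac Ka(1-s^{-a}),\qquad R:=1+\frac Ka .
\]
Take $\chi\in C_c^\infty(\R^3)$ equal to $1$ on $B_R$. Let $U$ be the maximal solution, given by (B2), of \eqref{sys} with $F$ replaced by $\chi F$.

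Consider a time interval starting at $0$ on which $\|U\|_N+\|U\|_{W^{1,\infty}}\le1$. For $|\nu|\le N$, the function $U_\nu:=\partial^\nu U$ solves
\[
\partial_tU_\nu+s^{-1}\mathcal DU_\nu+s^{-1-a}P^j\partial_jU_\nu=s^{-1-a}F_\nu,\qquad F_\nu:=\partial^\nu(\chi F)-[\partial^\nu,P^j]\partial_jU .
\]
We have $|F_0|\lesssim|U|$, and $\|F_\nu\|\lesssim\|U\|_N$ by (B1). Also $|\partial_j(\cH P^j)|\lesssim1$, and the equation for $h$ gives $|\partial_t\cH|\lesssim s^{-1-a}$. Take the scalar product with $2\cH U_\nu$ and drop the nonnegative damping term. For $e_\nu:=\langle\cH U_\nu,U_\nu\rangle\sim|U_\nu|^2$ we get
\begin{equation}\label{energy}
\partial_te_\nu+s^{-1-a}\partial_j\langle\cH P^jU_\nu,U_\nu\rangle\le Cs^{-1-a}\big(|U_\nu|^2+|F_\nu|^2\big).
\end{equation}
Integrate in space and time and sum over $\nu$. (For $|\nu|=N$ the integrated inequality is justified as usual by Friedrichs mollifiers.) This gives
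\[
\|U(t)\|_N^2\lesssim\|U_0\|_N^2+\int_0^t(1+t')^{-1-a}\|U(t')\|_N^2\,dt' .
\]
By Gronwall's inequality, $\|U(t)\|_N\lesssim\|U_0\|_N$ with a constant independent of the interval. For small $U_0$ this improves the assumed bound. By continuity and (B2), the solution is global and the estimate holds for all $t$.

Next integrate \eqref{energy} with $\nu=0$ over $\{|z|>r(t)\}$. Since $r'=Ks^{-1-a}$,
\[
\frac d{dt}\int_{|z|>r}e_0\le Cs^{-1-a}\int_{|z|>r}e_0+s^{-1-a}\int_{|z|=r}\Big(\Big\langle\cH P^j\frac{z_j}{|z|}U,U\Big\rangle-Ke_0\Big)dS .
\]
The last integrand is nonpositive, and $\int_{|z|>r}e_0$ vanishes at $t=0$. Hence $U(t)$ is supported in $B_{r(t)}\subset B_R$. It follows that $\chi F=F$ along the solution, so $U$ solves \eqref{sys}.
\end{proof}

\section{Flow Map Estimates}\label{S:flow}

From now on the data are as in Theorem \ref{T:main}, and $\kappa:=(\varepsilon+\lambda)^{1/2}$ is small. By \eqref{small} and Sobolev embedding, $\sA(0)$ is uniformly close to the identity. Therefore
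\begin{equation}\label{init}
\|\theta_0\|_{N+1}+\|\V_0\|_N+\|\beta\|_{N+1}\lesssim\kappa .
\end{equation}
We shall use the function
\begin{equation}\label{g}
g:=n\ell-\tfrac12|\eta|^2=\alpha\log(1+\beta)-y\cdot\theta-\tfrac12|\theta|^2 .
\end{equation}

\begin{proposition}\label{P:flow}
Equation \eqref{lag} has a solution $\theta\in C^1([0,\infty);H^N)\cap C^2([0,\infty);H^{N-1})$ with $\theta(0)=\theta_0$ and $\theta_t(0)=\V_0/\mu(0)$. It is supported in $B_R$ and satisfies
\begin{equation}\label{low}
\|\theta\|_N+s^{1+a}\|\theta_t\|_N+s^{2a}\|Z_t\|_{N-1}+s^{-b}\|\sJ-1\|_N\lesssim\kappa .
\end{equation}
\end{proposition}

\begin{proof}
Define $(v,\pi,h)$ at $t=0$ by the relations
\begin{equation}\label{dict}
v\circ\eta=\theta_t,\qquad h\circ\eta=g/n,\qquad (e^{h/2}\pi)\circ\eta=\Theta^{1/2}.
\end{equation}
The map $\eta(0)$ is a diffeomorphism equal to the identity outside $B_1$. So the corresponding $U_0$ is supported in $B_1$, and $\|U_0\|_N\lesssim\kappa$ by \eqref{init}, (B1) and (B3). Proposition \ref{P:euler} gives a global solution of \eqref{ev}--\eqref{eph}.

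Define $\eta$ for $t>0$ by $\eta_t=v\circ\eta$. By (B3) and $\theta_{tt}=(D_tv)\circ\eta$, the function $\theta=\eta-y$ has the stated regularity. It vanishes outside $B_R$, because $v$ and $\theta_0$ do. As long as $\|\theta\|_N\le r_0$, with $r_0$ from (B3), we have
\[
\|\theta_t\|_N\lesssim\|v\|_N\lesssim\kappa s^{-1-a},\qquad\text{and hence}\qquad\|\theta\|_N\lesssim\kappa .
\]
By continuity these bounds hold for all $t$. In particular $\frac12\le\sJ\le\frac32$ and $\sA$ is bounded.

By \eqref{eph} and $\sJ_t=\sJ\,(\dv v)\circ\eta$, the quantities
\[
nh\circ\eta+\tfrac12|\eta|^2\qquad\text{and}\qquad\sJ^{1/(2\alpha)}\,(e^{h/2}\pi)\circ\eta
\]
do not depend on $t$. Thus \eqref{dict} holds for all $t$. It follows that $\pi>0$ and
\[
n(\log\Theta-\ell)=\big(2n\log\pi-\tfrac12|z|^2\big)\circ\eta .
\]
Apply $\Theta\sA^\top\nabla$ to this identity and use $\sA^\top\nabla(f\circ\eta)=(\nabla f)\circ\eta$. The result is
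\[
\eta+n\sA^\top(\nabla\Theta-\Theta\nabla\ell)=\big[2ne^h\pi\nabla\pi-(e^h\pi^2-1)z\big]\circ\eta .
\]
So \eqref{ev}, multiplied by $A^\top$ and composed with $\eta$, is exactly \eqref{lag}. It also reads
\[
Z_t=-s^{-2a}\big[2ne^h(c+q)\nabla q-\big(e^h(c+q)^2-c^2\big)z\big]\circ\eta ,
\]
which gives the bound on $Z_t$, since $U$ is supported in $B_R$.

Finally, $\|\pi-1\|_N=\|q\|_N/c\lesssim\kappa s^b$, and $\sJ^{-1/(2\alpha)}=(1+\beta)^{-1/2}(e^{h/2}\pi)\circ\eta$. Hence $\|\sJ^{-1/(2\alpha)}-1\|_N\lesssim\kappa s^b$. As $\frac12\le\sJ\le\frac32$, the composition estimate in (B1) gives the same bound for $\sJ-1$.
\end{proof}

\section{High Order Curl Estimates}\label{S:curl}

Let $\theta$ be the solution just constructed. We use differential forms in $y$, and products of vector valued forms are summed over the vector index. Thus $f\cdot d\eta=\sum_if^i\,d\eta^i$ and $df\wedge d\eta=\sum_idf^i\wedge d\eta^i$. Define a scalar $2$-form and a vector valued $1$-form by
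\[
\omega:=dW\wedge d\eta,\qquad Y:=L\,d\theta-Z\,d\ell .
\]

We first relate $\omega$ to the modified curl. For any vector field $f$,
\[
\Curl(\Lambda f)=\Lambda\sA^\top\big(D\eta^\top Df-Df^\top D\eta\big)\sA\Lambda ,
\]
and the entries of the middle factor are, up to sign, the components of $df\wedge d\eta$. Also $\V=\mu^{-1}\Lambda W$. At any time at which $\theta\in H^{N+1}$, and for $|\nu|\le N$, this identity and the commutator estimate in (B1) give
\begin{equation}\label{compare}
\mu\|\Curl\partial^\nu\V\|\sim\|d\partial^\nu W\wedge d\eta\|,\qquad
\|\partial^\nu\omega-d\partial^\nu W\wedge d\eta\|\lesssim\|W\|_N\|\theta\|_{N+1}.
\end{equation}
For $|\nu|=N$ the products are defined in $H^{-1}$, because $D\eta$ and $\sA$ are then Lipschitz. In particular, \eqref{small} and \eqref{init} imply
\begin{equation}\label{omega0}
\|\omega(0)\|_N\lesssim\kappa .
\end{equation}

\begin{lemma}
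We have
\begin{equation}\label{cauchy}
\omega_t+Y_t\wedge d\eta=T_A\,dg\wedge d\ell .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{lag}, the $1$-form $\psi:=(Z_t+T_A\eta)\cdot d\eta$ equals $-nT_Ae^\ell\,d(e^{-\ell}\Theta)$. Hence $d\psi=d\ell\wedge\psi$. Since $\eta\cdot d\eta=n\,d\ell-dg$, this says that
\[
(dZ_t-Z_t\,d\ell)\wedge d\eta=T_A\,dg\wedge d\ell .
\]
Now $dZ-Z\,d\ell=dW+Y$. Moreover $dW_t\wedge d\eta=\omega_t$, because $dW\wedge d\theta_t=G_{ij}\,d\theta^j_t\wedge d\theta^i_t$ vanishes by the symmetry of $G$.
\end{proof}

Note that $Y\in C^1([0,\infty);H^{N-1})$. By \eqref{cauchy}, the same is true of $\omega$.

\begin{proposition}\label{P:curl}
For all $t\ge0$ we have $\|\theta\|_{N+1}\lesssim\kappa s^b$ and $\|\omega\|_N\lesssim\kappa s^{1-a+b}$.
\end{proposition}

\begin{proof}
Fix $\mathbf k\in\R^3$ with $0<|\mathbf k|\le1$. Write $f^+:=f(\cdot+\mathbf k)$ and $\Delta f:=(f^+-f)/|\mathbf k|$, so that
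\[
\Delta(f_1f_2)=(\Delta f_1)f_2+f_1^+\Delta f_2,\qquad\|\Delta f\|_j\lesssim\|f\|_{j+1}.
\]
No constant below depends on $\mathbf k$. Set
\[
\phi:=\Delta\theta,\qquad X(t):=\kappa+\sup_{0\le t'\le t}\|\phi(t')\|_N .
\]
The function $X$ is finite, continuous and nondecreasing, and $X(0)\lesssim\kappa$. We shall bound $\phi$ through its curl and divergence, estimating products in the algebra $H^{N-1}$. The growth of $y$ and $d\ell$ plays no role, since they only multiply functions supported in $B_{R+1}$.

\medskip\noindent\textbf{The curl of the velocity.}
By \eqref{low}, $\|W\|_N+\|Z\|_N\lesssim\kappa s^{1-a}$. Together with \eqref{init}, \eqref{g} and \eqref{low}, this gives
\begin{align*}
\|\Delta Y\|_{N-1}&\lesssim\|\phi\|_N+\|Z\|_N\lesssim s^{1-a}X,\\
\|Y_t\|_{N-1}&\lesssim\|\theta_t\|_N+\|Z_t\|_{N-1}\lesssim s^{-a},\\
\|\Delta(dg\wedge d\ell)\|_{N-1}&\lesssim\|\Delta g\|_N+\|g\|_N\lesssim X .
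\end{align*}
Apply $\Delta$ to \eqref{cauchy} and write the result as
\[
\partial_t\big(\Delta\omega+\Delta Y\wedge d\eta\big)=\Delta Y\wedge d\theta_t-Y_t^+\wedge d\phi+T_A\,\Delta(dg\wedge d\ell).
\]
Each term on the right has $H^{N-1}$ norm $\lesssim s^{-a}X$. Integrating in time, and using $a<1$ and \eqref{omega0}, we obtain
\begin{equation}\label{domega}
\|\Delta\omega\|_{N-1}\lesssim s^{1-a}X .
\end{equation}

\noindent\textbf{The curl of $\phi$.}
Let $Q:=s^{-2}G$. By Lemma \ref{L:time}, the eigenvalues of $Q$ are $\sim1$ and $|Q'|\lesssim s^{-1-a}$. Since $Q\phi_t=s^{-2}\Delta W$,
\[
\partial_t\big(d(Q\phi)\wedge d\eta\big)=s^{-2}\big(\Delta\omega-dW^+\wedge d\phi\big)+d(Q'\phi)\wedge d\eta+d(Q\phi)\wedge d\theta_t .
\]
By \eqref{domega} and \eqref{low}, each term on the right has $H^{N-1}$ norm $\lesssim s^{-1-a}X$. On the left, $d\eta=dy+d\theta$, and the components of $d(Q\phi)\wedge dy$ are those of $\curl(Q\phi)$. Therefore
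\begin{equation}\label{curlphi}
\|\curl(Q\phi)\|_{N-1}\lesssim\kappa+\kappa X+\int_0^t(1+t')^{-1-a}X(t')\,dt' .
\end{equation}

\noindent\textbf{The divergence of $\phi$.}
The difference $\sJ-1-\dv\theta$ is a sum of quadratic and cubic monomials in $D\theta$. Applying $\Delta$ and using \eqref{low}, we get
\begin{equation}\label{divphi}
\|\dv\phi\|_{N-1}\lesssim\|\sJ-1\|_N+\kappa X\lesssim\kappa s^b+\kappa X .
\end{equation}

\noindent\textbf{Conclusion.}
Let $\xi,f\in\R^3$ with $\xi\ne0$. If $\xi\cdot f=0$ and $\xi\times Qf=0$, then $f\cdot Qf=0$, so $f=0$. By homogeneity and compactness, $|\xi||f|\lesssim|\xi\cdot f|+|\xi\times Qf|$, uniformly in $t$. Plancherel's theorem then gives
\[
\|\phi\|_N\lesssim\|\phi\|+\|\dv\phi\|_{N-1}+\|\curl(Q\phi)\|_{N-1}.
\]
Insert $\|\phi\|\lesssim\kappa$, \eqref{curlphi} and \eqref{divphi}, whose right sides are nondecreasing in $t$. After absorbing the term $\kappa X$, we find
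\[
X(t)\lesssim\kappa s^b+\int_0^t(1+t')^{-1-a}X(t')\,dt' .
\]
Gronwall's inequality yields $X\lesssim\kappa s^b$, and then \eqref{domega} yields $\|\Delta\omega\|_{N-1}\lesssim\kappa s^{1-a+b}$. Letting $\mathbf k\to0$ along the coordinate axes gives the same bounds for $\|\nabla\theta\|_N$ and $\|\nabla\omega\|_{N-1}$ respectively. The remaining bounds $\|\theta\|\lesssim\kappa$ and $\|\omega\|\lesssim\kappa s^{1-a}$ follow from \eqref{low}.
\end{proof}

\section{Proof of the Main Theorem}\label{S:proof}

Since $\mu\sim s$, the map $t\mapsto\tau$ is a diffeomorphism of $[0,\infty)$. Proposition \ref{P:flow} therefore provides a global solution of \eqref{theta}--\eqref{data} with the stated regularity and support. Recall that $\V=\mu\theta_t$ and that $\sA$ and $\Lambda$ are bounded. By \eqref{low} and Proposition \ref{P:curl},
\[
\mathcal S^N(\tau)\lesssim\sup_{t\ge0}\big(s^{2+2a}\|\theta_t\|_N^2+\|\theta\|_N^2+s^{-2b}\|\theta\|_{N+1}^2\big)\lesssim\kappa^2 .
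\]
Using also \eqref{compare} for the terms with $|\nu|=N$,
\[
\mathfrak b^N[\V]\lesssim\|\V\|_N^2+s^{-2-2b}\big(\|\omega\|_N+\|W\|_N\|\theta\|_{N+1}\big)^2\lesssim\kappa^2s^{-2a}.
\]
Finally, $\kappa^2=\varepsilon+\lambda$, and $s^{-2a}\sim e^{-2\mu_0\tau}$ by Lemma \ref{L:time}. This proves \eqref{bounds}. \qed

\appendix

\section{Time Based Inequalities}\label{A:time}

Asymptotics of the following kind appear in \cite{Si17,HJ,SS}. We include the short proof of what we use.

\begin{lemma}\label{L:time}
For an affine motion in $\mathscr S$ and $t\ge0$,
\[
|A|\lesssim s,\qquad|A^{-1}|\lesssim s^{-1},\qquad|(A/s)'|+|A'A^{-1}-s^{-1}I|\lesssim s^{-1-a}.
\]
The limit $\mu_1$ exists and is positive, and $e^{\mu_1\tau}\sim s$.
\end{lemma}

\begin{proof}
By \eqref{ode}, the energy $\frac12\tr(A'^\top A')+\alpha T_A$ is constant. Hence $|A|\lesssim s$, and $|A^{-1}|\lesssim|A|^2/\det A\lesssim s^{-1}$. Next,
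\[
|(sA'-A)'|=s|A''|\lesssim s^{-3/\alpha}\le s^{-a}.
\]
Since $a<1$, we get $|sA'-A|\lesssim s^{1-a}$, which gives the third estimate.

Thus $A/s$ converges at the rate $s^{-a}$, and $\mu/s=\mu_*+O(s^{-a})$ for some $\mu_*$. This number is positive because $\mu\sim s$. Then $\mu_\tau/\mu=\mu_t=\frac\mu3\tr(A'A^{-1})\to\mu_*$, so $\mu_1=\mu_*$. Finally, $\mu_1\,d\tau/dt=s^{-1}+O(s^{-1-a})$, so $\mu_1\tau-\log s$ is bounded.
\end{proof}

\section{Sobolev Calculus and Local Existence}\label{A:tools}

The following published results are used, always on $\R^3$ and with integer $N\ge3$.

\medskip\noindent\textbf{(B1) Calculus inequalities} (\cite[Chapter 2]{Ma}, \cite[Chapter 13]{Ta}).
We have $\|f\|_{L^\infty}\lesssim\|f\|_2$, and $\|f_1f_2\|_k\lesssim\|f_1\|_j\|f_2\|_k$ for $0\le k\le j$ and $j\ge2$. If $f_1$ is a constant plus an element of $H^N$, then
\[
\|\partial^\nu(f_1f_2)-f_1\partial^\nu f_2\|\lesssim\|\nabla f_1\|_{N-1}\|f_2\|_{N-1},\qquad|\nu|\le N .
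\]
If $\Phi(z,f)$ is smooth and $\Phi(z,0)=0$, then $\|\Phi(\cdot,f)\|_k\le C\|f\|_k$ for every $f\in H^k$ with values in a given compact convex set $\mathcal K\ni0$. Here $C$ depends only on $k$, $\mathcal K$ and the $C^{k+1}$ norm of $\Phi$ on $\R^3\times\mathcal K$.

\medskip\noindent\textbf{(B2) Symmetrizable hyperbolic systems} (\cite{Ka}, \cite[Chapter 2]{Ma}, \cite[Chapter 16]{Ta}).
Consider the system $\partial_tU+\mathsf P^j(t,U)\partial_jU=\mathsf F(t,z,U)$ for $t\ge0$, where $\mathsf F(t,z,0)=0$. Suppose that $\mathsf P^j$ and $\mathsf F$ are smooth, and that each of their derivatives is bounded when $(t,U)$ is bounded. Suppose that a smooth symmetric positive definite matrix $\cH(U)$ makes every $\cH\mathsf P^j$ symmetric. Then each $U_0\in H^N$ has a unique maximal solution $U\in C([0,t_*);H^N)\cap C^1([0,t_*);H^{N-1})$. If $t_*<\infty$, then $\|U(t)\|_N$ is unbounded on $[0,t_*)$.

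\medskip\noindent\textbf{(B3) Composition and flows} (\cite{IKT}, \cite[Sections 2 and 4]{BV}).
The set $\mathscr D^N$ of $C^1$ diffeomorphisms $\eta$ with $\eta-\mathrm{id}\in H^N$ is open in $\mathrm{id}+H^N$ and is a topological group. For $0\le k\le N$, composition $H^k\times\mathscr D^N\to H^k$ is continuous. There is $r_0>0$ such that $\|\eta-\mathrm{id}\|_N\le r_0$ implies $\eta\in\mathscr D^N$ and $\|f\circ\eta\|_k\sim\|f\|_k$, with uniform constants. The flow of a vector field in $C([0,\infty);H^N)$ is a continuous curve in $\mathscr D^N$.

\end{document}
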